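# Bounds on the expansion velocity of a Bose–Einstein condensate in an atomic waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** The release of a condensate into a harmonic waveguide is studied with the full three-dimensional Gross–Pitaevskii equation, without any ansatz for the radial profile. We bound the axial velocity from above and below, at all times and for every atom number. For trap aspect ratios of 20 or more, at least 4/5 of the release energy ends up in axial motion. For very elongated traps the bounds depend only on the two initial widths, and they merge in both the one- and the three-dimensional regime. For tight guiding we obtain the exact first correction to the one-dimensional final velocity, which differs from the two-level value.

---

Atomic waveguides carry Bose–Einstein condensates (BECs) between the elements of a matter-wave device. The simplest way to load one is to remove the axial confinement of an elongated trap [1], after which the interaction drives an expansion along the guide. In free space the final kinetic energy would follow from energy conservation. In a guide it does not, because the radial motion stays bound and can retain part of the energy. The radial profile must also change shape as the density falls.

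Self-similar solutions [2] describe only the three-dimensional (3D) Thomas–Fermi regime and the one-dimensional (1D) one. Plaja and Santos [3] treated the regime in between by keeping two radial levels, and found numerically that the velocity stays visibly below its 1D value even in very tight guides. Later descriptions include Gaussian variational equations [4], hydrodynamics with a local equation of state [5], interpolation formulas [6], and a cubic–quintic equation that sums all radial levels to second order [7]. Scaling equations have been extended to arbitrary interaction strength [8], although simulations show that self-similarity fails in a guide [9].

All of these are approximations. Rigorous work covers finite time intervals when the interaction is weak compared with the radial quantum [10], and infinite times for small initial data [11]. In a typical experiment the interaction is comparable with the radial quantum, and the quantity of interest is a long-time limit. To our knowledge, none of these works controls the final velocity in that case.

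Here we bound it directly from the 3D Gross–Pitaevskii equation (GPE). The general bound, Eq. (15), holds at finite aspect ratio, for any coupling and at any time. It has three applications:

- a bound on the final velocity that is uniform in the atom number, Eq. (17);
- a two-sided expansion law in terms of the initial widths, Eq. (18);
- the exact leading 3D correction for tight guiding, Eq. (25).

All steps are analytical.

We consider the geometry of Ref. [3], in units $\hbar=m=\omega_r=1$. The BEC starts in the ground state $\varphi$ of the potential $(r^2+\lambda^2z^2)/2$, with $\lambda=\omega_z/\omega_r\le1/20$. The reference case of Ref. [3] has $\lambda=1/45$. For $t>0$,

$$
i\partial_t\psi=\left(-\tfrac12\nabla^2+\tfrac12r^2+g|\psi|^2\right)\psi ,\tag{1}
$$

where $\int|\psi|^2=1$ and $g=4\pi Na_s>0$. The ground state is unique, positive, smooth and rapidly decaying [12]. The solution is global and keeps finite weighted Sobolev norms [13], which justifies the differentiations below.

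Let $\sigma^2=\langle z^2\rangle$ and $I=\langle r^2\rangle$. Let $K_z$ and $K_r$ be the axial and radial kinetic energies, and let $P=\frac g2\int|\psi|^4$. The conserved energy is $E=K_z+K_r+I/2+P$. We call $E-1$ the release energy, and write

$$
v_m=\sqrt{2(E-1)},\qquad s=\sigma_0/\sigma ,
$$

where the subscript 0 denotes $t=0$. The standard virial identities [14] are

$$
\frac{d^2\sigma^2}{dt^2}=4K_z+2P,\qquad \ddot I=4K_r+4P-2I.\tag{2}
$$

Since $\varphi$ is real and stationary in the trap, at $t=0$ we have $\dot\sigma=\dot I=0$, $\lambda^2\sigma_0^2=2K_z+P$ and $I_0=2K_r+2P$.

The uncertainty relation for $z$ and $p_z-z\dot\sigma/\sigma$ shows that $X=K_z-\dot\sigma^2/2-1/(8\sigma^2)$ is nonnegative. Our central quantity is the internal energy

$$
J=E-\frac{\dot\sigma^2}{2}-\frac1{8\sigma^2}=K_r+\frac I2+P+X\ge1 .\tag{3}
$$

In terms of $J$ and $X$, Eqs. (2) give

$$
\sigma\ddot\sigma=2X+P+\frac1{4\sigma^2},\qquad
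\dot J=-\frac{\dot\sigma}{\sigma}(2X+P),\qquad
\frac{\ddot I}4=J-X-I.\tag{4}
$$

Hence $\dot\sigma$ increases to a limit $v_\infty$, $J$ decreases to a limit $J_\infty$, and

$$
\tfrac12v_\infty^2=\tfrac12v_m^2-(J_\infty-1).\tag{5}
$$

The problem is to bound $J_\infty-1$, the energy that is not converted into axial motion.

Because $K_r+I/2\ge1$, the first of Eqs. (4) implies $\sigma\ddot\sigma\le v_m^2-\dot\sigma^2$. Thus $\sigma^2(v_m^2-\dot\sigma^2)$ is nondecreasing, and

$$
0<\ddot\sigma\le v_m^2/\sigma,\qquad \dot\sigma^2\le v_m^2(1-s^2).\tag{6}
$$

A sum-rule argument, in the spirit of Ref. [15], shows that the expansion is slow compared with the radial motion. Let $L\ge0$ be the trapped mean-field Hamiltonian minus the chemical potential, so that $L\varphi=0$. Then

$$
L(x\varphi)=-\partial_x\varphi,\qquad L\partial_x\varphi=-x\varphi-2g\varphi^2\partial_x\varphi .
$$

It follows that $\langle x\varphi,Lx\varphi\rangle=1/2$ and $\langle\partial_x\varphi,L\partial_x\varphi\rangle\le1/2$. The Cauchy–Schwarz inequality for $L$ gives $K_r=\|\partial_x\varphi\|^2\le1/2$. At $t=0$ we therefore have $E-1=K_z+2P+2K_r-1\le2\lambda^2\sigma_0^2$, that is,

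$$
v_m\le2\lambda\sigma_0 .\tag{7}
$$

We next collect the static information that we need. Define

$$
\kappa=\frac{15}{49\sqrt7\,\pi},\qquad y=\frac{\kappa g}{\sigma},\qquad D=\frac{\sigma I}{\kappa}\int|\psi|^4 ,
$$

so that $2IP=yD$. Both $D$ and $IK_r$ are invariant under separate dilations of $z$ and $r$. The function

$$
W(y)=\inf_{\|\psi\|=1}\,(2IK_r+yD)\tag{8}
$$

is concave, with $W(0)=1$. Optimizing the radial scale shows that $\sqrt{W(y)}$ is the infimum of $K_r+I/2+P$ at given $\sigma$. It is the local-density energy with the exact radial equation of state.

The constant $\kappa$ is chosen so that $D\ge1$, an inequality of Carlson's type [16]. To prove it, rescale $\rho=|\psi|^2$ to $\sigma^2=1/7$ and $I=2/7$, and compare it with $\rho_1=\frac{15}{8\pi}(1-|\mathbf x|^2)_+$:

$$
\int\rho^2\ge2\int\rho\rho_1-\int\rho_1^2\ge\frac{15}{4\pi}\left(1-\frac37\right)-\frac{15}{14\pi}=\frac{15}{14\pi}.
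$$

Together with the uncertainty relation $2IK_r\ge1$, this gives

$$
W(y)\ge1+y .\tag{9}
$$

For an upper bound we use the densities $\rho\propto(1-|\mathbf x|^2)_+^k$ with $k>1$. They have $2IK_r=8\sigma^2K_z=\beta_k$ and $D=d_k$, where

$$
\beta_k=\frac{k(2k+3)}{(k-1)(2k+5)},\qquad
d_k=\frac{49\sqrt7}{15}\,\frac{B(\frac32,2k+1)}{B(\frac32,k+1)^2\,(2k+5)^{3/2}},
$$

and $B$ is Euler's beta function. The Gaussian corresponds to $\beta_\infty=1$ and $d_\infty=49\sqrt7/(60\sqrt\pi)$. The ground state minimizes $E$ among all states of width $\sigma_0$. Stretching the trial state to that width and optimizing its radial scale, we find

$$
J_0\le\sqrt{\beta_k+d_ky_0}+\frac{\beta_k-1}{8\sigma_0^2}.\tag{10}
$$

These estimates also limit the radial breathing rate $\xi=\dot I/2I$. Removing the phase $e^{i\xi r^2/2}$ from $\psi$ lowers $K_r$ by $\xi^2I/2$. Equations (3) and (9), applied to the state without that phase, give $J^2\ge(1+\xi^2)(1+y_0s)$. Since $J^2\le J_0^2\le d_\infty(1+y_0)$,

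$$
\xi^2\le d_\infty/s .\tag{11}
$$

We now turn to the expansion. The idea is to compare the evolving BEC with the static problem at a width smaller than the initial one. As long as the internal energy is below that static value, the interaction energy cannot be small, and it keeps pushing along the axis.

Fix $\delta>0$, and define

$$
W_*=W\big((1+\delta)y_0\big),\qquad Z=W_*-J^2,\qquad \Theta_\delta=\frac{W_*-J_0^2}{\delta}.
$$

We assume $\Theta_\delta>0$, which holds for large $\delta$ by Eq. (9). Then $Z>0$ at all times. For the state $\psi(t)$, Eqs. (8) and (3) give, respectively,

$$
2IK_r+(1+\delta)y_0D\ge W_*,\qquad 2IK_r+sy_0D\le2IJ-I^2\le J^2 .
$$

Subtracting, $(1+\delta-s)y_0D\ge Z$. On the other hand, Eq. (4) implies $\dot Z\ge2JP\dot\sigma/\sigma=-(J/I)\,y_0D\,\dot s$. It also implies $J/I\ge1+\ddot I/4I=1+\dot\xi/2+\xi^2$. Therefore

$$
\frac{d\ln Z}{dt}\ge w\left(1+\frac{\dot\xi}2+\xi^2\right),\qquad w=\frac{d}{dt}\ln(1+\delta-s).\tag{12}
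$$

The terms containing $\xi$ describe the exchange of energy with the radial breathing. We have to show that they cannot accumulate, even over an infinite time. Write $w=G\dot\sigma$, with

$$
G(\sigma)=\frac{s^2}{\sigma_0(1+\delta-s)},\qquad \frac{G'}{G}=-\frac{s(2+2\delta-s)}{\sigma_0(1+\delta-s)} .
$$

Since $w(0)=0$,

$$
\int_0^tw\left(\frac{\dot\xi}2+\xi^2\right)dt'=\frac{w\xi}2+\int_0^t\left(w\xi^2-\frac{\dot w\xi}2\right)dt'.\tag{13}
$$

By Eqs. (6), (7) and (11), the boundary term is at least $-2\lambda s/\delta$.

The two terms of $\dot w=G\ddot\sigma+G'\dot\sigma^2$ have opposite signs, so $\dot w^2$ does not exceed the sum of their squares. When $\dot\sigma\ge\lambda v_m/5$ we complete the square in $\xi$ with both terms. At earlier times we do so only with the second. The last integral in Eq. (13) is then at least $-(T_1+T_2+T_3)$, where

$$
\begin{aligned}
T_1&=\frac1{16}\int_{\dot\sigma\ge\lambda v_m/5}\frac{G\ddot\sigma^2}{\dot\sigma}\,dt\le\frac{\lambda^2}{4\delta}\ln\frac5\lambda,\\
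T_2&=\frac1{16}\int_0^\infty\frac{G'^2\dot\sigma^3}{G}\,dt\le\frac{\lambda^2}{\delta},\\
T_3&=\frac12\int_{\dot\sigma<\lambda v_m/5}G|\xi|\ddot\sigma\,dt\le\frac{\lambda^2}{4\delta}.
\end{aligned}
$$

For $T_1$ we used $G\ddot\sigma\le4\lambda^2/\delta$, and for $T_3$ we used $G|\xi|\le\sqrt{d_\infty}/(\sigma_0\delta)$. For $T_2$, note that $s(2+2\delta-s)\le1+2\delta$, that $\dot\sigma^2\le8\lambda^2\sigma_0^2(1-s)$, and that $G\dot\sigma\,dt=-ds/(1+\delta-s)$. With $p=1-s$,

$$
16T_2\le4\lambda^2(1+2\delta)^2\int_0^1\frac{2p\,dp}{(\delta+p)^3}=\frac{4\lambda^2(1+2\delta)^2}{\delta(1+\delta)^2}\le\frac{16\lambda^2}{\delta}.
$$

The three terms add up to at most $\varepsilon/\delta$, where

$$
\varepsilon=\frac{\lambda^2}4\left(5+\ln\frac5\lambda\right)\tag{14}
$$

is independent of $g$ and of $t$. For the reference case, $\varepsilon\simeq1.3\times10^{-3}$.

Integration of Eq. (12) yields $Z\ge\Theta_\delta(1+\delta-s)\,e^{-(\varepsilon+2\lambda s)/\delta}$. We use $e^{-x}\ge1-x$ and subtract $Z(0)=\delta\,\Theta_\delta$. Adding the static bound $J^2\ge W(y)$, we arrive at

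$$
\boxed{\;W(y_0s)\le J(t)^2\le J_0^2-\Theta_\delta\left[1-s-\left(1+\frac1\delta\right)(\varepsilon+2\lambda s)\right].\;}\tag{15}
$$

Through Eq. (3), this confines the velocity at every width between two values computed from static quantities alone.

As a first application, we eliminate $W$ and obtain a bound that is uniform in the atom number. Taking $t\to\infty$ and then $\delta\to\infty$, and using Eq. (9),

$$
J_\infty^2\le J_0^2-(1-\varepsilon)y_0 .\tag{16}
$$

Let $j=J_0-1$, so that $0<j\le E-1$. Equation (7) gives $1/(8\sigma_0^2)\le\lambda^2/4j$, and hence $2J_0/(8\sigma_0^2)<0.01$ when $j\ge0.2$. Squaring Eq. (10) then gives

$$
J_0^2-1\le d_ky_0+1.01(\beta_k-1).
$$

For the Gaussian this holds for every $j$. Inserting it in Eq. (16), we find $J_\infty^2-1\le c_k(2j+j^2)+e_k$ for any $c_k\ge1-(1-\varepsilon)/d_k$ and $e_k\ge1.01(\beta_k-1)$. Since $\varepsilon<0.0061$ for $\lambda\le1/20$, the following values are admissible.

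| $k$ | $\beta_k$ | $d_k\le$ | $c_k$ | $e_k$ | used for |
|---|---|---|---|---|---|
| $\infty$ | 1 | 1.2191 | 0.185 | 0 | $0<j\le0.2$ |
| 10 | 46/45 | 1.1329 | 0.123 | 0.0225 | $0.2\le j\le1.6$ |
| 2 | 14/9 | 1.0186 | 0.025 | 0.562 | $j\ge1.6$ |

In each range, $c_k(2j+j^2)+e_k\le2j/5+j^2/25$. In the first two rows the difference between the two sides is convex in $j$, so it suffices to check the endpoints. In the last row it is decreasing, so it suffices to check $j=1.6$. Thus $J_\infty-1\le j/5$, and Eq. (5) gives

$$
\boxed{\;\tfrac45\,v_m^2\le v_\infty^2\le v_m^2\qquad\text{for all }g>0,\ \lambda\le1/20.\;}\tag{17}
$$

The release energy therefore overestimates the final velocity, if at all, by less than 11% of $v_m$. This holds from the ideal gas to the 3D Thomas–Fermi regime, whatever radial excitations the expansion creates.

A sharper law is obtained for very elongated traps. We let $\lambda\to0$ at fixed crossover parameter $\chi=g\lambda/4\pi$. Loose guiding corresponds to $\chi\gg1$ and tight guiding to $\chi\ll1$. Set $R=\lambda\sigma$ and $\mathcal J(R)=\sqrt{W(4\pi\kappa\chi/R)}$.

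The energy in the trap is at least $K_z+\mathcal J(R_0)+R_0^2/2$. Any fixed trial function of $r$ and $\lambda z$ has $K_z=O(\lambda^2)$. The energy in the trap thus converges to

$$
E_L(\chi)=\min_R\,\left[\mathcal J(R)+R^2/2\right].
$$

It follows that $K_z(0)\to0$, and that $E$, $J_0$, $I_0$ and $\mathcal J(R_0)$ agree up to $o(1)$. Moreover, $R_0$ approaches the set of minimizers, which is compact in $(0,\infty)$ by Eq. (9).

The function $\mathcal J$ is convex in $R^2$, because $K_r+I/2+P$ is convex in the density for real positive $\psi$, and the constraint is linear. Since $W$ is concave, neither function can have a kink, so both are differentiable. At a minimizer, $\mathcal J'=-R$, which is equivalent to $yW'(y)=2\mathcal JR^2$.

Taking first $\lambda\to0$ and then $\delta\to0$, the coefficient $\Theta_\delta$ therefore approaches $y_0W'(y_0)=2I_0\lambda^2\sigma_0^2+o(1)$. On the left of Eq. (15), concavity gives $W(y_0s)\ge1+s[W(y_0)-1]$. We conclude that

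$$
\boxed{\;I_0-\sqrt{I_0^2-2I_0\lambda^2\sigma_0^2(1-s)}\;\le\;\frac{\dot\sigma^2}2\;\le\;I_0-\sqrt{I_0^2-(I_0^2-1)(1-s)}\;}\tag{18}
$$

up to errors that vanish as $\lambda\to0$, uniformly for $0\le t\le\infty$. Only the two in-trap widths enter.

The lower bound is the velocity obtained by freezing the initial shape, rescaling it, and letting the radial scale follow adiabatically. This is the ansatz behind the scaling equations of Ref. [8]. Although the ansatz fails for the density profile [9], in this limit it can only underestimate the velocity at a given width.

At $s=0$ the two sides of Eq. (18) differ by $\sqrt{W-yW'}-1$. This gap is negligible compared with $I_0-1$ at both ends of the crossover. For $y\to0$, $W'$ has a finite limit, so the gap is $o(y)$. For $y\to\infty$, we have $W'\ge1$ and $W\le\beta_k+d_ky$, with $d_k\to1$ as $k\to1$, so the gap is $o(\sqrt y)$.

We now consider tight guiding, the regime of the two-level model, and close the gap to one further order. Let $\ell=\ln(4/3)$, and let $\nu$ be $2a_s$ times the number of atoms per unit length. The radial ground state has chemical potential $1+\nu-\frac32\ell\nu^2+O(\nu^3)$ [7]. This function is analytic near $\nu=0$, since the positive solution bifurcates from a simple eigenvalue.

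Normalizing the local-density profile gives the known result $\tilde\mu=\mu_1(1-\frac45\ell\mu_1+\dots)$, analytic in the 1D chemical potential $\mu_1=\frac12(3\chi)^{2/3}$. Here $\tilde\mu$ is measured from the radial zero point. We have $\tilde\mu=\partial_\chi[\chi(E_L-1)]$, and the Hellmann–Feynman theorem gives $R_0^2\to\chi E_L'$. Hence, for $\lambda\to0$,

$$
R_0^2=\tfrac25\mu_1-\tfrac{16}{35}\ell\mu_1^2+O(\mu_1^3),\qquad
E-1=\tfrac25\mu_1-\tfrac4{35}\ell\mu_1^2+O(\mu_1^3).\tag{19}
$$

The dynamical question is whether $J_\infty-1$ contributes at order $\mu_1^2$. Equation (18) allows this. We exclude it by adding a total derivative to the axial virial identity, in the manner of a normal form [17].

Let $H=-\frac12\nabla_r^2+\frac12r^2-1$. Denote its axisymmetric eigenstates by $\Phi_k=L_k(r^2)\Phi_0$, where $L_k$ are the Laguerre polynomials, and their eigenvalues are $2k$. The function $f=2e^{-r^2}$ satisfies $\int f^2=2\pi$ and $f\Phi_0=\sum_{k\ge0}2^{-k}\Phi_k$. Define

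$$
\eta=\sum_{k\ge1}\frac{2^{-k}}{2k}\,\Phi_k,\qquad\text{so that}\qquad H\eta=(f-1)\Phi_0,\qquad\langle\eta,f\Phi_0\rangle=\ell/2 .
$$

The Laguerre generating function shows that $\eta/\Phi_0$ grows only logarithmically. From here on, inner products and norms are radial, and $C$, $C'$ are absolute constants.

In each slice of fixed $z$, put $u=\sqrt g\,\psi$ and

$$
a=\langle\Phi_0,u\rangle,\quad b=\langle\eta,u\rangle,\quad u_\perp=u-a\Phi_0,\quad\mathcal N=\|u\|^2 .
$$

Let $a_3$ and $b_3$ be the projections of $|u|^2u$ on $\Phi_0$ and $\eta$. Equation (1) gives the exact identity

$$
\partial_t\,\mathrm{Im}(\bar ab)-\tfrac12\partial_z\,\mathrm{Re}(\bar a\,\partial_zb-b\,\partial_z\bar a)=\mathcal V,\qquad
\mathcal V=\mathrm{Re}\left[\bar a_3b-\bar ab_3-\bar a\langle f\Phi_0,u_\perp\rangle\right].\tag{20}
$$

For a number $h\ge0$, let $\Delta=|u|^2-hf$. Then $\frac12\int|u|^4=h\langle u,fu\rangle-\pi h^2+\frac12\|\Delta\|^2$. Adding $2h\mathcal V$ cancels the term of $\langle u,fu\rangle$ that is linear in $u_\perp$:

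$$
\tfrac12\int|u|^4+2h\mathcal V\ge h|a|^2-\pi h^2+\tfrac12\|\Delta\|^2+2h\,\mathrm{Re}(\bar a_3b-\bar ab_3).
$$

The quantities $|a|^2$, $|b|^2$, $\|\Phi_0u\|^2$ and $\|\eta u\|^2$ are all bounded by $C\int e^{-r^2/3}|u|^2\le C'(h+\|\Delta\|)$. Also $|b|\le C\|u_\perp\|$. Substituting $|u|^2=hf+\Delta$, we find

$$
\begin{aligned}
\mathrm{Re}(\bar a_3b-\bar ab_3)&=-\tfrac12\ell h|a|^2+O\big(h\sqrt{\mathcal N}\,\|u_\perp\|+h\|\Delta\|+\|\Delta\|^2\big),\\
|a|^2&=2\pi h+O\big(\|\Delta\|+\sqrt{\mathcal N}\,\|u_\perp\|\big).
\end{aligned}
$$

In the leading term we write $h|a|^2=h\mathcal N-h\|u_\perp\|^2$. For $h$ below an absolute constant, the errors containing $\Delta$ are absorbed by $\frac12\|\Delta\|^2$, at a cost $Ch^4$. Thus, for every $u$,

$$
\tfrac12\int|u|^4+2h\mathcal V\ge h\mathcal N-\pi h^2-2\pi\ell h^3-C\left(h\|u_\perp\|^2+h^3\mathcal N+h^4\right).\tag{21}
$$

We choose $h=\hat h\,(1-z^2/5\sigma^2)_+$, where $\sigma(t)$ is the true width and $\hat h\propto1/\sigma$ is fixed by $2\pi\int h\,dz=g$. By Eq. (19), $\hat h(0)=\mu_1+O(\mu_1^2)$ as $\lambda\to0$. We integrate Eq. (21) over $z$, using

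$$
\int h\mathcal N\,dz\ge\tfrac45g\hat h,\qquad\int\|u_\perp\|^2dz\le g(J-1-P).
$$

With $Y=(2/g)\int h\mathcal V\,dz$, the result is

$$
(1-C\hat h)P+Y\ge\tfrac25\hat h-\tfrac{24}{35}\ell\hat h^2-C\hat h(J-1)-C\hat h^3 .\tag{22}
$$

Define the excess energy $q=J-1-\frac25\hat h+\frac{12}{35}\ell\hat h^2$. Equations (4) and (22) combine into

$$
\frac{d}{dt}\,\frac{q}{1-C\hat h}\le\frac{\dot\sigma}{\sigma}\,\frac{C'\hat h^3+Y}{(1-C\hat h)^2}.\tag{23}
$$

The first term on the right integrates to $O(\mu_1^3)$.

The second term contributes $(2/g)\iint M\mathcal V\,dz\,dt$, with $M=(\dot\sigma/\sigma)\,h\,(1-C\hat h)^{-2}$. We insert Eq. (20) and integrate by parts. The weight $M$ is Lipschitz, vanishes at $t=0$ and as $t\to\infty$, and satisfies

$$
|\partial_tM|\le C'\hat h\left(\frac{\ddot\sigma}\sigma+\frac{\dot\sigma^2}{\sigma^2}\right),\qquad|\partial_zM|\le C'\hat h\,\frac{\dot\sigma}{\sigma^2}.
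$$

Furthermore, $\int|ab|\,dz\le C'g$ and $\int(|a\,\partial_zb|+|b\,\partial_za|)\,dz\le C'gv_m$. The whole time integral is therefore $O(\hat h(0)v_m/\sigma_0)$, which is $O(\lambda)$ by Eq. (7).

It remains to bound $q(0)$. We place the radial ground state with $\nu=h(z)$ in each slice. Its energy per atom above the zero point is $\nu/2-\ell\nu^2/2+O(\nu^3)$, and averaging over $z$ gives $\mathcal J-1\le\frac25\hat h-\frac{12}{35}\ell\hat h^2+O(\hat h^3)$. Hence $q(0)\le C'\mu_1^3+o(1)$. Since $q(\infty)=J_\infty-1$, integration of Eq. (23) gives, for small $\mu_1$,

$$
\limsup_{\lambda\to0}\,(J_\infty-1)\le C'\mu_1^3 .\tag{24}
$$

Combining Eqs. (5), (19) and (24) and restoring units, we obtain, for $\lambda\to0$,

$$
\boxed{\;v_\infty=v_{1D}\left[1-\frac{\ln(4/3)}7\,\frac{\mu_1}{\hbar\omega_r}+O\!\left(\frac{\mu_1^2}{\hbar^2\omega_r^2}\right)\right],\qquad v_{1D}=\sqrt{\frac{4\mu_1}{5m}}.\;}\tag{25}
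$$

The constant $\ln(4/3)$ is known from the equation of state [7]. What is new is the proof that it governs the 3D dynamics at infinite time, with the radial excitation left behind entering only at the next order. The table compares the coefficient with that of other descriptions, evaluated from their release energies or, in the last row, from the lower bound in Eq. (18).

| Description | Coefficient |
|---|---|
| Full 3D GPE, Eq. (25), and cubic–quintic equation [7] | $\ell/7=0.0411$ |
| Two-level model [3] and Gaussian ansatz [4] | $1/28=0.0357$ |
| Interpolation formula [6] | $1/21=0.0476$ |
| Frozen-shape scaling [8] | $4\ell/7-1/10=0.0644$ |

The two-level model keeps only the first term of the series $\ell=\sum_{k\ge1}4^{-k}/k$, and so misses 13% of the correction.

We end with the acceleration, for which Ref. [3] found $\ddot\sigma\propto\sigma^{-n}$ with $n$ between $3/2$ and $2$. Both envelopes in Eq. (18) have the form $J^2=I_0^2-\Theta(1-s)$ with constant $\Theta$. Along such a curve the local exponent is $n=2-\Theta s/2J^2$. It lies in that range and tends to 2 at late times, for every $\chi$. The envelopes constrain the true acceleration only in integrated form. Pointwise, Eq. (4) with $D\ge1$ and $I\le2J_0$ gives $\ddot\sigma\ge\kappa g/(4J_0\sigma^2)$, so the acceleration never decays faster than $\sigma^{-2}$.

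In summary, we have bounded the expansion of a guided BEC directly from the 3D GPE, throughout the dimensional crossover and for all times. At least 4/5 of the release energy is converted into axial motion. For very elongated traps the two initial widths bracket the velocity, the bracket closes in both limiting regimes, and the first correction to the 1D velocity is exact.

We have not shown that $v_\infty\to v_m$ as $\lambda\to0$ at intermediate $\chi$. We do not expect the constant 4/5 to be optimal, and the remainder in Eq. (25) has not been made explicit. All statements concern the mean-field equation, and do not include the correlations that appear once the gas becomes very dilute.

---

[1] K. Bongs *et al.*, Phys. Rev. A **63**, 031602(R) (2001).

[2] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).

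[3] L. Plaja and L. Santos, Phys. Rev. A **65**, 035602 (2002), arXiv:cond-mat/0111275.

[4] L. Salasnich, A. Parola, and L. Reatto, Phys. Rev. A **65**, 043614 (2002); P. Massignan and M. Modugno, Phys. Rev. A **67**, 023614 (2003); A. M. Kamchatnov and V. S. Shchesnovich, Phys. Rev. A **70**, 023604 (2004).

[5] C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).

[6] F. Gerbier, Europhys. Lett. **66**, 771 (2004); A. Muñoz Mateo and V. Delgado, Phys. Rev. A **77**, 013617 (2008).

[7] A. Muryshev *et al.*, Phys. Rev. Lett. **89**, 110401 (2002); A. B. Tacla and C. M. Caves, Phys. Rev. A **84**, 053606 (2011).

[8] D. Guéry-Odelin, Phys. Rev. A **66**, 033613 (2002); D. C. Marinica *et al.*, arXiv:2609.13497 (2026).

[9] D. Viedma and M. Modugno, arXiv:2004.03642 (2020).

[10] N. Ben Abdallah, F. Méhats, C. Schmeiser, and R. M. Weishäupl, SIAM J. Math. Anal. **37**, 189 (2005); W. Bao, L. Le Treust, and F. Méhats, Nonlinearity **28**, 755 (2015).

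[11] Z. Hani and L. Thomann, Commun. Pure Appl. Math. **69**, 1727 (2016).

[12] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[13] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[14] R. T. Glassey, J. Math. Phys. **18**, 1794 (1977); L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[15] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[16] F. Carlson, Ark. Mat. Astron. Fys. **25B**, 1 (1934).

[17] J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).
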